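\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,mathptmx,parskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pto}{\overset{p}{\to}}

\title{Near-Unit-Root Theory for Affine Processes\\ without Third Moments or the Feller Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Anne, Lu, Yu and Zhou (2026) prove that ordinary least squares (OLS) is asymptotically normal for mildly stationary affine processes with moments of order $p>3$. We replace this assumption by a necessary and sufficient condition. For $2<p\le3$, bounded $p$th moments suffice when $1/(1-\alpha_n)\gg n^{(3-p)/(2p-3)}$, where $\alpha_n$ is the autoregressive coefficient, and this threshold is sharp. Weighted least squares has no such threshold. We derive its limit laws in the mildly stationary, local-to-unity and mildly explosive regimes, for every value of the Feller ratio. It estimates the intercept consistently in all of them, and its rates cannot be improved. Uniformly integrable second moments suffice, except for the law of the intercept estimator at the Feller boundary, where we use a moment of order $p>2$. We deduce confidence sets for the slope and the intercept that are valid uniformly across the three regimes and across the Feller boundary.

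\section{Introduction}

Disaster counts, default counts and interest rates are nonnegative and highly persistent. Affine processes (Darolles, Gouri\'eroux and Jasiak, 2006) describe such series through a conditional mean $\alpha_nX_{t-1}+\mu_n$ and a conditional variance close to $\sigma^2X_{t-1}$. Two features of these data complicate inference when $\alpha_n$ is near one: occasional very large increments, and long spells near zero. The latter occur when the Feller ratio $\theta=2\mu/\sigma^2$ is small.

Anne, Lu, Yu and Zhou (2026), hereafter ALYZ, develop a near-unit-root theory for this class, extending Barreto-Souza and Chan (2024). Their main result, Theorem~4, gives the limit law of OLS when $\alpha_n=1\pm1/k_n$ with $1\ll k_n\ll n$, under moments of order $p>3$. Their inference is confined to the mildly stationary regime, since OLS does not recover the intercept in the other two. They study the weighted least squares (WLS) estimator of Wei and Winnicki (1990) only under mild stationarity with $\theta>1$. They leave open the case $\theta\le1$, as well as the construction of a test separating mild stationarity from local-to-unity behavior.

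More is known at the exact unit root. There, Wei and Winnicki (1990) obtain the law of the WLS slope, and that of the intercept for $\theta>1$. Lu (2026a) estimates the intercept at rate $\sqrt{\log n}$ with weights $1/t$. The work closest to our WLS results is Lu (2026b), who settles $\theta\le1$ for a fixed critical count process that can return to zero and has moments of order $p>2$. He finds a Mittag--Leffler mixture of normals for $\theta<1$ and a functional of reflected Brownian motion for $\theta=1$. These limits are pointwise in $\theta$ and require $\alpha_n=1$.

This paper makes three contributions. First, we find exactly when the Gaussian limit of ALYZ holds, by computing the asymptotic characteristic function of the OLS score under second moments. Their mildly explosive limit turns out to need no higher moments. Second, we give the limit theory of WLS for all three regimes and all $\theta>0$, for count and continuous data alike. At $\theta=1$ the limit involves a Brownian motion reflected at two barriers, and we characterize when the $t$-ratio of the intercept is asymptotically normal. Third, we construct confidence sets that require no knowledge of the regime or of the sign of $\theta-1$.

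Section~2 describes the model. Sections~3 and~4 treat OLS and WLS, Section~5 deals with inference, and Section~6 concludes. The proofs are in Appendix~A.

\section{The setting}

\subsection{Affine processes}
For each $n$, let $(X_t)_{t\ge0}$ be a Markov chain on the nonnegative integers or on $[0,\infty)$, with deterministic $X_0$ and
\[
\E[e^{-uX_t}\mid X_{t-1}]=e^{-a_n(u)X_{t-1}-b_n(u)},\qquad u\ge0 .
\]
Here $e^{-a_n}$ and $e^{-b_n}$ are the Laplace transforms of nonnegative variables $\xi_n$ (offspring) and $\eta_n$ (immigration). In the continuous case $\xi_n$ is infinitely divisible. Write $\alpha_n,\beta_n$ for the mean and variance of $\xi_n$, and $\mu_n,\delta_n$ for those of $\eta_n$. Then $W_t=X_t-\alpha_nX_{t-1}-\mu_n$ is a martingale difference with conditional variance $\beta_nX_{t-1}+\delta_n$.

\begin{Ass}\label{A1}
$\alpha_n\to1$ and $(\mu_n,\beta_n,\delta_n)\to(\mu,\sigma^2,\delta)\in(0,\infty)^3$. The families $(\xi_n^2)$ and $(\eta_n^2)$ are uniformly integrable.
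\end{Ass}

For laws that do not depend on $n$, the last condition just means finite variance. Put $\theta=2\mu/\sigma^2$ and $\theta_n=2\mu_n/\beta_n$.

\subsection{Near-unit-root regimes}
\begin{Ass}\label{A2}
$X_0=o(k_n)$, and one of the following holds.
\begin{itemize}
\item[] (MS) Mildly stationary: $\alpha_n=1-1/k_n$ with $k_n\to\infty$ and $k_n/n\to0$. We set $\gamma=-1$.
\item[] (LU) Local-to-unity: $n(\alpha_n-1)\to\gamma\in\mathbb R$. We set $k_n=n$.
\item[] (ME) Mildly explosive: $\alpha_n=1+1/k_n$ with $k_n\to\infty$ and $k_n/n\to0$. We set $\gamma=1$.
\end{itemize}
\end{Ass}

Every sequence $\alpha_n\to1$ has a subsequence of one of these types, and all our results hold along subsequences. Let $\rho_n=n/k_n$ under (MS) and $\rho_n=0$ otherwise. The next assumption is needed only when $\theta=1$.

\begin{Ass}\label{A3}
$X_0$ is bounded, and $\sup_n\E[\xi_n^p+\eta_n^p]<\infty$ for some $p\in(2,3]$.
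\end{Ass}

Throughout, $\Upsilon$ is the Cox--Ingersoll--Ross (CIR) diffusion
\[
\mathrm d\Upsilon_s=(\mu+\gamma\Upsilon_s)\dd s+\sigma\sqrt{\Upsilon_s}\dd B_s,\qquad\Upsilon_0=0 .
\]
The variable $Z$ is gamma with shape $\theta$ and scale $\sigma^2/2$, and $G$ is standard normal and independent of all other limit variables.

\subsection{Examples}
The INARCH model, in which $X_t$ is conditionally Poisson with mean $\alpha_nX_{t-1}+\mu_n$, has $\theta=2\mu$. In the autoregressive gamma and negative binomial models of ALYZ, $\theta$ is the shape parameter. All three satisfy our moment conditions, and in each $\theta$ can be any positive number.

\subsection{Least squares estimators}
Let $(\hat\alpha_n,\hat\mu_n)$ be the OLS estimator in the regression of $X_t$ on $(X_{t-1},1)$, $1\le t\le n$. Let $(\tilde\alpha_n,\tilde\mu_n)$ be the WLS estimator with weights $w_t=w(X_{t-1})$, where $w(x)=1/(1+x)$, and let $\tilde W_t$ be its residuals. Define
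\begin{gather*}
A_n=\sum_{t=1}^n\frac1{w_t},\qquad S_n=\sum_{t=1}^nw_t,\qquad V_n=\sum_{t=1}^nw_t^2(\beta_nX_{t-1}+\delta_n),\qquad\tau_n=\frac n{\sqrt{A_nS_n}},\\
\tilde\sigma_n^2=\frac1n\sum_{t=1}^nw_t\tilde W_t^2,\qquad\tilde V_n=\sum_{t=1}^nw_t^2\tilde W_t^2 .
\end{gather*}
The $t$-ratios at hypothesized values $a$ and $u$ are
\[
t_\alpha(a)=(\tilde\alpha_n-a)\sqrt{A_n(1-\tau_n^2)}/\tilde\sigma_n,\qquad
t_\mu(u)=(\tilde\mu_n-u)S_n\sqrt{(1-\tau_n^2)/\tilde V_n}.
\]
A statistic may be given any value on the event, of vanishing probability, where it is undefined. Table~\ref{tab} lists the rates obtained below, and defines $\bar A_n$.

\begin{table}[ht]
\centering\small
\caption{Convergence rates of WLS when $X_0$ is bounded.}\label{tab}
\begin{tabular}{lllll}
\toprule
&Slope, $\bar A_n^{1/2}$&Intercept, $\theta<1$&Intercept, $\theta_n=1$&Intercept, $\theta>1$\\
\midrule
(MS)&$\sqrt{nk_n}$&$n^{1/2}k_n^{-\theta/2+o(1)}$&$\sqrt{(n/k_n+\log k_n)\log k_n}$&$\sqrt{n/k_n+\log k_n}$\\
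(LU)&$n$&$n^{(1-\theta)/2+o(1)}$&$\log n$&$\sqrt{\log n}$\\
(ME)&$k_n\alpha_n^{n/2}$&$k_n^{(1-\theta)/2+o(1)}$&$\log k_n$&$\sqrt{\log k_n}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Large sample theory for the OLS estimator}

\subsection{A necessary and sufficient condition}
Under (MS), define the normalized error and score
\[
\mathcal E_n=\begin{bmatrix}\sqrt{nk_n}(\hat\alpha_n-\alpha_n)\\ \sqrt{n/k_n}(\hat\mu_n-\mu_n)\end{bmatrix},\qquad
D_n=\frac1{\sqrt{nk_n}}\sum_{t=1}^n\begin{bmatrix}X_{t-1}/k_n\\1\end{bmatrix}W_t,
\]
and the matrices
\[
\Omega=\begin{bmatrix}\E Z^2&\E Z\\ \E Z&1\end{bmatrix},\qquad
\Sigma=\sigma^2\begin{bmatrix}\E Z^3&\E Z^2\\ \E Z^2&\E Z\end{bmatrix}.
\]
With $K_n=(nk_n^2)^{1/3}$, put
\begin{align*}
\Lambda_n&=\frac{\E(\xi_n\wedge K_n)^3}{k_n}+\frac{\E(\eta_n\wedge K_n)^3}{k_n^2},\\
\Psi_n(s)&=\mu nk_n\E\big[1-e^{-\sigma^2s^2\xi_n^3/(6K_n^3)}\big]+n\E\big[1-e^{-\sigma^2s^2\eta_n^3/(6K_n^3)}\big].
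\end{align*}

\begin{theo}\label{ols}
Suppose Assumptions~\ref{A1} and~\ref{A2} hold.

a) Under (MS), $\mathcal E_n=(\Omega+o_p(1))^{-1}D_n$, and for every $\lambda=(\lambda_1,\lambda_2)'$,
\begin{equation}\label{cf}
\E e^{i\lambda'D_n}=\exp\{-\tfrac12\lambda'\Sigma\lambda-\Psi_n(\lambda_1)\}+o(1).
\end{equation}
Consequently, $\mathcal E_n\Rightarrow\N(0,\Omega^{-1}\Sigma\Omega^{-1})$ if and only if $\Lambda_n\to0$. If $\Lambda_n\to\infty$, then $\|\mathcal E_n\|\pto\infty$.

b) Under (ME), $k_n\alpha_n^{n/2}(\hat\alpha_n-\alpha_n)\Rightarrow\frac2{\sqrt3}\sigma Z^{-1/2}G$.
\end{theo}
\begin{proof}See Appendix~\ref{pols}.\end{proof}

The level $K_n$ has a simple meaning. A jump of size $x\gg k_n$ takes about $k_n$ periods to decay, and adds about $k_nx^3/3$ to $\sum X_t^3$. The usual size of this sum is $nk_n^3$. One jump of order $K_n$ therefore changes the conditional variance of the score.

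\subsection{Comparison with moment assumptions}
\begin{prop}\label{mom}
Let $2<p\le3$, and consider (MS).

a) If $\sup_n\E[\xi_n^p+\eta_n^p]<\infty$ and $k_n/n^{(3-p)/(2p-3)}\to\infty$, then $\Lambda_n\to0$.

b) For every $(k_n)$ there is a count model that satisfies Assumption~\ref{A1} and has $\liminf\Lambda_n>0$. Its $p$th moments are bounded if $k_n=O(n^{(3-p)/(2p-3)})$.
\end{prop}
\begin{proof}See Appendix~\ref{pmom}.\end{proof}

Thus $p=3$ is the smallest moment order that yields the Gaussian limit for all $(k_n)$. Assumption~\ref{A1} alone does not guarantee it for any $(k_n)$.

\section{Large sample theory for the WLS estimator}

\subsection{The slope}
Let $g_n=\rho_n+\log\{k_n/(1+X_0)\}$, which tends to infinity. When $\theta>1$, we pass to a subsequence along which $\rho_n/g_n\to\varpi\in[0,1]$. When $\theta\le1$, the value of $\varpi$ plays no role.

\begin{theo}\label{slope}
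Under Assumptions~\ref{A1} and~\ref{A2}, for every $\theta>0$, we have $\tilde\mu_n\pto\mu$, $\tilde\sigma_n^2\pto\sigma^2$ and
\[
\bar A_n^{1/2}(\tilde\alpha_n-\alpha_n)\Rightarrow
\begin{cases}
\N\big(0,\,2/\{\theta-\varpi(\theta-1)_+\}\big)&\text{under (MS)},\\
\sigma\int_0^1\sqrt{\Upsilon_s}\dd B_s\big/\int_0^1\Upsilon_s\dd s&\text{under (LU)},\\
\sigma Z^{-1/2}G&\text{under (ME)}.
\end{cases}
\]
Under (MS) and (ME), $t_\alpha(\alpha_n)\Rightarrow\N(0,1)$. Under (LU),
\begin{equation}\label{tlu}
t_\alpha(\alpha_n)\Rightarrow\int_0^1\sqrt{\Upsilon_s}\dd B_s\Big/\Big(\int_0^1\Upsilon_s\dd s\Big)^{1/2}.
\end{equation}
\end{theo}
\begin{proof}See Appendix~\ref{pslope}.\end{proof}

Under (MS), the limiting variance is at most $2/\min(\theta,1)$, against $2+4/\theta$ for OLS. Under (ME), WLS shrinks the limiting error by the factor $\sqrt3/2$.

\subsection{The intercept away from the Feller boundary}
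For $\theta<1$, let $L_s=\lim_{\nu\to\infty}\nu^\theta\int_0^se^{-\nu\Upsilon_r}\dd r$. This is a constant multiple of the diffusion local time of $\Upsilon$ at zero.

\begin{theo}\label{int}
Suppose Assumptions~\ref{A1} and~\ref{A2} hold.

a) If $\theta>1$, put $m_n=g_n/(\mu-\sigma^2/2)$. Then
\[
\sqrt{m_n}(\tilde\mu_n-\mu_n)\Rightarrow\N\big(0,\,\sigma^2/\{1-\varpi(1-1/\theta)\}\big).
\]

b) If $\theta<1$, put $m_n=\E S_n$. Then $\E V_n\asymp m_n=(1+\rho_n)k_n^{1-\theta+o(1)}$, and
\[
\frac{m_n}{\sqrt{\E V_n}}(\tilde\mu_n-\mu_n)\Rightarrow\frac G{\sqrt{\mathcal L}},\qquad
\mathcal L=\begin{cases}1&\text{under (MS)},\\ L_1/\E L_1&\text{under (LU)},\\ \text{standard exponential}&\text{under (ME)}.\end{cases}
\]
The (MS) statement also holds for $\theta=1$ if $k_n\le n^{1-\epsilon}$ for some $\epsilon>0$.

In all these cases, $t_\mu(\mu_n)\Rightarrow\N(0,1)$.
\end{theo}
\begin{proof}See Appendix~\ref{pslope} for Part a) and Appendix~\ref{pint} for Part b).\end{proof}

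In particular, if $\alpha_n=1-n^{-c}$ with $0<c<1$, both $t$-ratios are asymptotically standard normal for every $\theta$, under second moments only.

\begin{remark}
For $\theta>1$ and $\varpi=1$, our variances agree with Proposition~9 of ALYZ. That proposition needs the restriction $\varpi=1$, because the initial climb from $X_0$ to the level $k_n$ also carries information about $\mu_n$. For instance, $X_0=0$ and $k_n=n/\log n$ give $\varpi=1/2$, and the slope variance is then $4/(\theta+1)$ rather than $2$.
\end{remark}

\subsection{The intercept at the Feller boundary}
Given $d\in\mathbb R$, $l>0$, $\rho\ge0$ and a standard Brownian motion $\mathsf B$, let
\[
R_s=\mathsf B_s+d\,s+L^-_s-L^+_s,\qquad T=\inf\{s:L_s^+>\rho\}.
\]
Here $R$ is reflected in $[0,l]$, and the regulators $L^-$ and $L^+$ increase only when $R=0$ and $R=l$, respectively. We shall see that
\begin{equation}\label{ET}
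\E T=2\int_0^lH(z)\dd z+2\rho H(l),\qquad H(z)=\int_0^ze^{-2dy}\dd y .
\end{equation}
For $d=0$ this equals $l^2+2\rho l$. By Brownian scaling, the distribution function of $\mathsf B_T/\sqrt T$ depends only on $(dl,\rho/l)$. We denote it by $F^*_{dl,\rho/l}$.

\begin{theo}\label{bdry}
Suppose Assumptions~\ref{A1}--\ref{A3} hold and $\theta=1$. Let $T_n$ correspond to $(d,l,\rho)=((\theta_n-1)/2,\log k_n,\rho_n)$, and put $m_n=\E T_n$. Then the laws of
\[
\big(\sqrt{m_n}(\tilde\mu_n-\mu_n),\ t_\mu(\mu_n)\big)\qquad\text{and}\qquad
\big(\sigma^2\sqrt{m_n}\,\mathsf B_{T_n}/T_n,\ \mathsf B_{T_n}/\sqrt{T_n}\big)
\]
are tight, and their Prokhorov distance tends to zero. Moreover, $t_\mu(\mu_n)\Rightarrow\N(0,1)$ if and only if
\[
|\theta_n-1|\log k_n+\frac{\rho_n}{\log k_n}\longrightarrow\infty .
\]
\end{theo}
\begin{proof}See Appendix~\ref{pbdry}.\end{proof}

No rate is imposed on $\theta_n\to1$. The boundary law of Lu (2026b) is $F^*_{0,0}$. Theorem~\ref{bdry} shows that normality fails on a whole window of width $1/\log k_n$ around $\theta_n=1$, and that it can fail under mild stationarity.

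\subsection{Optimality of the rates}
\begin{prop}\label{opt}
Consider an INARCH model covered by Theorem~\ref{int} or~\ref{bdry}. Take a second INARCH model with the same $X_0$ and parameters $\alpha_n'=\alpha_n+o(\bar A_n^{-1/2})$ and $\mu_n'=\mu_n+o(m_n^{-1/2})$. The total variation distance between the two laws of $(X_0,\dots,X_n)$ tends to zero.
\end{prop}
\begin{proof}See Appendix~\ref{popt}.\end{proof}

Hence no estimator improves on either WLS rate locally uniformly, even if the conditional law is known to be Poisson and the other parameter is known.

\section{Inference without knowledge of the regime}

The distribution function of the limit in \eqref{tlu} depends only on $(\gamma,\theta)$, as one sees by dividing $\Upsilon$ by $\sigma^2$. Call it $F_{\gamma,\theta}$. We invert tests, as Stock (1991) and Mikusheva (2007) do for linear autoregressions. The hypothesized value supplies the local parameter, and the other parameters are estimated. Lu and Isp\'any (2026) use a related calibration to test an exact unit root in the INAR(2) model.

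Put $\tilde\theta=2\tilde\mu_n/\tilde\sigma_n^2$ and
\[
\tilde l=\log\min\{n,|1-\tilde\alpha_n|^{-1}\},\qquad
\tilde\kappa(u)=\Big(\frac u{\tilde\sigma_n^2}-\frac12\Big)\tilde l,\qquad
\tilde r=\frac{n(1-\tilde\alpha_n)_+}{\tilde l}.
\]
For $0<q<1$, define
\begin{align*}
\mathcal C_\alpha&=\{a:\ q/2\le F_{n(a-1),\tilde\theta}(t_\alpha(a))\le1-q/2\},\\
\mathcal C_\mu&=\{u:\ q/2\le F^*_{\tilde\kappa(u),\tilde r}(t_\mu(u))\le1-q/2\}.
\end{align*}

\begin{theo}\label{unif}
Fix $\epsilon_n\to0$ and $C>1$. Let $\mathcal P_n$ be a class of affine models with $|\alpha-1|\le\epsilon_n$, $X_0\le C$ and $\mu,\beta,\delta\in[1/C,C]$. Suppose $\xi^2$ and $\eta^2$ are uniformly integrable over $\bigcup_n\mathcal P_n$. Then
\[
\sup_{\mathcal P_n}\big|\PP(\alpha\in\mathcal C_\alpha)-(1-q)\big|\to0 .
\]
If also $\E[\xi^p+\eta^p]\le C$ on $\bigcup_n\mathcal P_n$ for some $p>2$, then
$\sup_{\mathcal P_n}|\PP(\mu\in\mathcal C_\mu)-(1-q)|\to0$.
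\end{theo}
\begin{proof}See Appendix~\ref{punif}.\end{proof}

The proof shows that the critical values are bounded in probability, uniformly in $a$ and $u$. The two sets therefore have diameters $O_p(\bar A_n^{-1/2})$ and $O_p(m_n^{-1/2})$, which are the optimal orders.

The theorem also yields a test between regimes. Fix $c\ge0$, and reject the hypothesis $|n(\alpha_n-1)|\le c$ when $\mathcal C_\alpha$ misses $[1-c/n,1+c/n]$. The asymptotic size is at most $q$, with equality for the unit root test $c=0$. Since $\bar A_n^{-1/2}=o(1/k_n)$ under (MS) and (ME), the power tends to one against every mildly integrated alternative.

\section{Conclusion}

The moment condition needed by OLS under mild stationarity is exactly $\Lambda_n\to0$. Weighting by $1/(1+X_{t-1})$ removes this condition, gives optimal rates for every Feller ratio, and permits inference without choosing a regime.

Some limits of these results should be noted. Theorem~\ref{bdry} uses Assumption~\ref{A3}, and we have not determined the boundary law in general without it. Proposition~\ref{opt} concerns rates, not constants. Theorem~\ref{unif} covers shrinking neighborhoods of unity. Finally, several remainders decay only logarithmically, and we have not studied finite-sample accuracy.

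\section*{References}
{\small
Anne, G., Lu, Y., Yu, X. and Zhou, X. (2026). Near-unit-root theory for affine processes. arXiv:2605.27859.

Barreto-Souza, W. and Chan, N.~H. (2024). Nearly unstable integer-valued ARCH process and unit root testing. \emph{Scand. J. Statist.} 51, 402--424.

Borodin, A.~N. and Salminen, P. (2002). \emph{Handbook of Brownian Motion}, 2nd ed. Birkh\"auser.

Darolles, S., Gouri\'eroux, C. and Jasiak, J. (2006). Structural Laplace transform and compound autoregressive models. \emph{J. Time Ser. Anal.} 27, 477--503.

Dynkin, E.~B. (1965). \emph{Markov Processes}. Springer.

Ethier, S.~N. and Kurtz, T.~G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.

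Kushner, H.~J. (1984). \emph{Approximation and Weak Convergence Methods for Random Processes}. MIT Press.

Lu, Y. (2026a). Estimation of the intercept parameter in integrated Galton--Watson processes. arXiv:2601.06317.

Lu, Y. (2026b). Drift inference for unit-root Galton--Watson processes with immigration. arXiv:2609.17999.

Lu, Y. and Isp\'any, M. (2026). Consistent intercept estimation and inference for unit-root INAR(2) processes. arXiv:2609.23339.

Mikusheva, A. (2007). Uniform inference in autoregressive models. \emph{Econometrica} 75, 1411--1452.

Pitman, J. and Yor, M. (1982). A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59, 425--457.

Revuz, D. and Yor, M. (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

Stock, J.~H. (1991). Confidence intervals for the largest autoregressive root in U.S. macroeconomic time series. \emph{J. Monetary Econ.} 28, 435--459.

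Wei, C.~Z. and Winnicki, J. (1990). Estimation of the means in the branching process with immigration. \emph{Ann. Statist.} 18, 1757--1773.
\par}

\appendix
\section{Appendix}

Assumptions~\ref{A1} and~\ref{A2} are in force and $n$ is large. We drop the index $n$ from $a,b,\alpha,\beta,k,\rho,\xi,\eta,K,\Lambda,m$. Positive constants $c,C$ may change from line to line, and $1\pm\epsilon$ denotes a number in $[1-\epsilon,1+\epsilon]$. Under $\E_x$ the chain starts at $x$, and we write $W=W_1$, $w=w(x)$ and $y=x/k$. Finally, $Y_t=X_t/k$, $M_n=\sum_{t\le n}W_t$ and $N_n=\sum_{t\le n}w_tW_t$. Note that $|\alpha-1|\le C/k$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{ui}
The variables $W^2/(1+x)$ under $\PP_x$ are uniformly integrable over $n$ and $x$. Under Assumption~\ref{A3}, $\E_x|W|^p\le C(1+x)^{p/2}$.
\end{lemma}
\begin{proof}
The variable $X_1$ is the independent sum of $\lfloor x\rfloor$ copies of $\xi$, one copy of $\eta$, and a fractional term with transform $e^{-(x-\lfloor x\rfloor)a}$, which is stochastically smaller than $\xi$. Split each centered summand into a bounded centered part and a centered remainder of variance at most $\epsilon$. The sum of the bounded parts has fourth moment at most $C_\epsilon(1+x)^2$. The sum of the remainders has variance at most $\epsilon(x+2)$. This proves the first claim. The second is Rosenthal's inequality.
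\end{proof}

Consequently, an array $(h_tW_t)$ with predictable $h_t$ satisfies the conditional Lindeberg condition whenever
\begin{equation}\label{lind}
\max_th_t^2(1+X_{t-1})\pto0,\qquad\sum_th_t^2(1+X_{t-1})=O_p(1).
\end{equation}
In that case $\sum h_t^2W_t^2$ differs from the sum of conditional variances by $o_p(1)$. If that sum converges in probability to a constant $s^2$, then $\sum h_tW_t\Rightarrow\N(0,s^2)$ (Hall and Heyde, 1980, Theorem~2.23 and Corollary~3.1).

On the time scale $k$, the chain $Y$ has infinitesimal mean and variance converging locally uniformly to $\mu+\gamma y$ and $\sigma^2y$. Lemma~\ref{ui} supplies the local Lindeberg condition. Hence, as in Theorem~1 of ALYZ, the diffusion approximation theorem (Ethier and Kurtz, 1986, Section~7.4) gives
\begin{equation}\label{cir}
(Y_{\lfloor ks\rfloor})_{s\ge0}\Rightarrow\Upsilon .
\end{equation}

For $u>0$, put $u_0=u$, $u_{t+1}=a(u_t)$ and $\psi_t(u)=\exp\{-\sum_{j<t}b(u_j)\}$. Then
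\[
\E_xe^{-uX_t}=e^{-xu_t}\psi_t(u),
\]
and $\psi_t(u)$ is nonincreasing in $t$ and in $u$. Let $c_t=\frac{\sigma^2}2\sum_{j<t}\alpha^j$ and $c(s)=\frac{\sigma^2}2\int_0^se^{\gamma r}\dd r$.

\begin{lemma}\label{lt}
For every $\epsilon\in(0,1)$ there is $u_*\in(0,1)$ such that, for large $n$, all $u\le u_*$ and all $0\le s\le t$,
\[
u_t=(1\pm\epsilon)\frac{u\alpha^t}{1+uc_t},\qquad
\frac{\psi_t(u)}{\psi_s(u)}=\Big(\frac{1+uc_s}{1+uc_t}\Big)^{\theta(1\pm\epsilon)}.
\]
Moreover, $a(u)\le(1-c)u$ for $u\ge u_*$, where $c>0$ depends on $u_*$.
\end{lemma}
\begin{proof}
Uniform integrability gives $a(u)=\alpha u-\beta u^2/2+o(u^2)$ and $b(u)=\mu_nu+O(u^2)$ as $u\to0$, uniformly in $n$. Given $\epsilon'$, we may thus choose $u_*\le\epsilon'$ such that
\[
\frac\alpha{a(u)}-\frac1u=(1\pm\epsilon')\frac{\sigma^2}2,\qquad b(u)=(1\pm\epsilon')\mu u\qquad(u\le u_*).
\]
Since $\alpha\to1$, we get $a(u_*)\le(1-c)u_*$. Concavity of $a$ gives the last claim, and monotonicity shows that $a$ maps $[0,u_*]$ into itself. Telescoping yields $\alpha^t/u_t=1/u+(1\pm\epsilon')c_t$. It follows that
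\[
b(u_j)=(1+O(\epsilon'))\,\theta\log\frac{1+uc_{j+1}}{1+uc_j}.
\]
Sum over $s\le j<t$ and take $\epsilon'$ small.
\end{proof}

In particular, if $t/k\to s$ and $x/k\to y<\infty$, with $s=\infty$ allowed under (MS), then
\begin{equation}\label{pnu}
\nu^\theta\E_xe^{-\nu Y_t}\to p_s^\nu(y):=\big(c(s)+1/\nu\big)^{-\theta}\exp\Big\{-\frac{ye^{\gamma s}}{c(s)+1/\nu}\Big\}.
\end{equation}
We write $p_s=p_s^\infty$ for $s>0$.

\begin{lemma}\label{reg}
a) Under (MS), the variables $Y_t^2$, $t\le n$, are uniformly integrable. Let $I\subset[0,n]$ be integer intervals with $|I|/k\to\infty$, and let $g$ be continuous with $|g(y)|\le C(1+y^2)$. Then $|I|^{-1}\sum_{t\in I}g(Y_t)\to\E g(Z)$ in $L^1$.

b) Under (ME), $X_n/(k\alpha^n)\Rightarrow Z$. For each $i\in\{0,1\}$, jointly over $j=1,2,3$,
\[
\frac{\sum_{t\le n}X_{t-1}^j}{k^{j+1}\alpha^{jn}}\Rightarrow\frac{Z^j}j,\qquad
\frac{\sum_{t\le n}X_{t-1}^iW_t}{k^{i+1}\alpha^{(i+1/2)n}}\Rightarrow\frac{\sigma Z^{i+1/2}G}{\sqrt{2i+1}} .
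\]

c) The pair $(A_n/\bar A_n,M_n/\bar A_n^{1/2})$ converges in law to $(\mu,\sigma\sqrt\mu\,G)$ under (MS), to $(\int_0^1\Upsilon\dd s,\sigma\int_0^1\sqrt\Upsilon\dd B)$ under (LU), and to $(Z,\sigma\sqrt Z\,G)$ under (ME).
\end{lemma}
\begin{proof}
a) If $t/k\to s\in[0,\infty]$, then $Y_t\Rightarrow(1-e^{-s})Z$ by \eqref{pnu}. The mean and variance recursions give $\E Y_t\to\mu(1-e^{-s})$ and $\operatorname{Var}Y_t\to\mu\sigma^2(1-e^{-s})^2/2$. These are the moments of the limit, which proves uniform integrability.

For $g(y)=e^{-\nu y}$, \eqref{pnu} shows that $\E[g(Y_t)\mid X_{t'}]\pto\E g(Z)$ whenever $(t-t')/k\to\infty$. The averages therefore converge in $L^2$. The Stone--Weierstrass theorem and uniform integrability extend the result to general $g$.

b) The process $\bar X_t=X_t/(k\alpha^t)$ has increments $(\mu_n+W_t)/(k\alpha^t)$. By Doob's inequality,
\[
\E\Big[\sup_{t\ge s}|\bar X_t-\bar X_s|^2\,\Big|\,X_s\Big]\le C(1+\bar X_s)\alpha^{-s}.
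\]
Let $n'=\lfloor n/2\rfloor$. Lemma~\ref{lt} with $u=\nu/(k\alpha^{n'})$ gives $\bar X_{n'}\Rightarrow Z$. The display with $s=0$ and $s=n'$ then gives the limits of $X_n$ and of the power sums. It also shows that the dates $t\le n'$ contribute negligibly to the martingales.

For the later dates, condition on values of $\bar X_{n'}$ tending to some $z>0$. Condition \eqref{lind} holds, the maximum being $O_p(1/k)$, and the conditional variances sum to $\sigma^2z^{2i+1}/(2i+1)+o_p(1)$. This gives the mixed normal limit.

c) Under (MS), use a) and \eqref{lind}, noting that $\max_tY_t\le(\sum_tY_t^2)^{1/2}=O_p(\sqrt n)$. Under (LU), use \eqref{cir} and $M_n=X_n-X_0-n\mu_n-(\alpha-1)\sum X_{t-1}$. Under (ME), use b).
\end{proof}

\subsection{Proof of Theorem~\ref{ols}}\label{pols}

We have
\[
\hat\alpha_n-\alpha=\frac{\sum X_{t-1}W_t-n^{-1}M_n\sum X_{t-1}}{\sum X_{t-1}^2-n^{-1}(\sum X_{t-1})^2}.
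\]
Under (ME), Lemma~\ref{reg}b) shows that each subtracted term is smaller than the leading one by a factor $O_p(k/n)$. Part b) follows.

Now assume (MS). The normal equations and Lemma~\ref{reg}a) give $\mathcal E_n=(\Omega+o_p(1))^{-1}D_n$. Since $1-e^{-z}\asymp z\wedge1$, we have $\Psi_n(s)\asymp\Lambda$ for each $s\ne0$. Thus \eqref{cf} implies the stated equivalence. If $\Lambda\to\infty$, it implies that the characteristic function of the first coordinate of $D_n$ tends to zero off the origin, so that $\|D_n\|\pto\infty$.

It remains to prove \eqref{cf}. For $\lambda_1=0$ this is Lemma~\ref{reg}c), so let $\lambda_1\ne0$. We use a perturbed test function (Kushner, 1984), chosen to cancel the cubic term in the conditional variance of the score.

Put $r=x/K$, $\bar x=\alpha x+\mu_n$, $\bar r=\bar x/K$ and $v=W/K\ge-\bar r$. Let $\omega(r)=(1+r^3)^{-2}$. Call $e_n(x)$ a \emph{remainder} if it is a finite sum of terms of two kinds:
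\begin{itemize}
\item terms bounded by $C(1+\Lambda)(1+y)^2$ that are $o(1+\Lambda)$ locally uniformly in $y$;
\item terms bounded by $o(1)\,y^3\omega(r)$, uniformly in $x$.
\end{itemize}
Since $k\ll K\ll n$, we can partition $\{0,\dots,n-1\}$ into blocks $I$ with $K\le|I|\le3K$.

\emph{Step 1: a one-period expansion.} Let $\vartheta=\sigma^2\lambda_1^2/6$. Let $\phi$ be either $\phi_1(r)=r^3/(1+r^3)$ or $\phi_2(r)=1-e^{-\vartheta r^3}$ on $[0,\infty)$, extended to a bounded function on $\mathbb R$ with four bounded continuous derivatives. We claim that
\begin{equation}\label{gen}
n[\E_x\phi(X_1/K)-\phi(r)]=\frac nK(\mu_n-y)\phi'(r)+\frac{\sigma^2}2\phi'''(0)y^2+y\,nk\,\E\phi(\xi/K)+n\E\phi(\eta/K)+e_n(x).
\end{equation}

First, $\bar r-r=(\mu_n-y)/K$ and $|\phi''(r)|\le Cr\omega(r)$ for $r\ge0$. Hence $n[\phi(\bar r)-\phi(r)]$ equals the first term on the right, up to $O((1+y)^3\omega(r)/k)$.

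Next, $\phi(0)=\phi'(0)=\phi''(0)=0$. Differentiating the left side below in $\bar r$ and applying Taylor's formula gives
\begin{equation}\label{tay}
\phi(\bar r+v)-\phi(\bar r)-v\phi'(\bar r)=\phi(v)+\tfrac12\phi'''(0)\bar rv^2+O\big(\bar rv^2\min(1,\bar r+|v|)\big).
\end{equation}
Here $n\bar r\,\E v^2=\bar x(\beta x+\delta_n)/k^2$. This produces the second term in \eqref{gen}, and the error is a remainder by Lemma~\ref{ui}.

Finally, we evaluate $\E\phi(v)$. Integrating the mixed fourth derivative gives
\[
|\phi(s+t)-\phi(s)-\phi(t)-t\phi'(s)-s\phi'(t)|\le Cs^2t^2 .
\]
By induction, independent centered variables $U_i$ satisfy
\[
\Big|\E\phi\Big(\sum U_i\Big)-\sum\E\phi(U_i)\Big|\le C\Big(\sum\E U_i^2\Big)^2 .
\]
Apply this to the decomposition of $v$ in the proof of Lemma~\ref{ui}, and multiply by $n$. The error is $O((1+y)^2/K)$. Removing the centerings costs $O((1+y)/k)$, because $|\phi'(s)|\le Cs^2$. The fractional term, and the replacement of $\lfloor x\rfloor$ by $x$, cost $O(\Lambda/k)$. Thus $n\E\phi(v)$ equals the third and fourth terms in \eqref{gen} plus a remainder. This proves the claim.

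\emph{Step 2: remainders are negligible.} Take $\phi=\phi_1$, for which $(n/K)\phi'(r)=3y^2\omega(r)$. By \eqref{gen},
\[
n\E[\phi_1(X_{t+1}/K)-\phi_1(X_t/K)]\le-2\E[Y_t^3\omega(X_t/K)]+C(1+\Lambda).
\]
Sum over a block and use $0\le n\E\phi_1(X_t/K)\le n\E X_t^2/K^2\le CK$. We get $|I|^{-1}\sum_{t\in I}\E[Y_t^3\omega(X_t/K)]\le C(1+\Lambda)$. Together with the uniform integrability of $Y_t^2$, this shows that every remainder satisfies
\begin{equation}\label{negl}
\max_I|I|^{-1}\sum_{t\in I}\E|e_n(X_t)|=o(1+\Lambda).
\end{equation}

\emph{Step 3: cancellation of the cubic term.} Let $F(x)=1-\phi_2(x/K)$ and $h=h(x)=(\lambda_1y+\lambda_2)/\sqrt{nk}$. Write
\begin{align*}
\E_x[e^{ihW}F(X_1)]-F(x)={}&\{\E_xF(X_1)-F(x)\}+F(\bar x)\E_x[e^{ihW}-1]\\
&+\E_x[(e^{ihW}-1)(F(X_1)-F(\bar x))].
\end{align*}
The first term is given by \eqref{gen}, where $(n/K)\phi_2'(r)=3\vartheta y^2F(x)$.

For the second, $h^2(1+x)=O(1/k)$ when $r$ is bounded, so Lemma~\ref{ui} gives $\E_xe^{ihW}-1=-(1+o(1))h^2(\beta x+\delta_n)/2$ there. For large $r$, both $F(x)/\omega(r)$ and $F(\bar x)/\omega(r)$ are small, while $n|\E_xe^{ihW}-1|\le Cy^3$. Hence $n$ times the second term is $-\frac{\sigma^2}2y(\lambda_1y+\lambda_2)^2F(x)$ plus a remainder.

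We now show that $n$ times the third term is a remainder. Suppose first that $r\le1$. By \eqref{tay} and $v\ge-\bar r$,
\[
|F(X_1)-F(\bar x)|\le C\bar r^2|v|+\{\phi_2(v)+C\bar rv^2\},
\]
and the expression in braces is nonnegative. Splitting according to whether $|hW|\le\epsilon$ gives the bound
\[
Ck|h|(1+y)^3+C\epsilon(1+\Lambda)(1+y)^2+2n\PP_x(|hW|>\epsilon).
\]
Here $k|h|\le C(k/n)^{1/6}$, and the last term is $o(1)(1+y)^3$ by Lemma~\ref{ui}. Let $\epsilon\to0$ slowly.

Suppose next that $r>1$. By Chebyshev's inequality, the event $|W|>\bar x/2$ contributes at most $Cn/x\le Cy^2$. This is a remainder, since $r>1$ forces $y>K/k$. On the complement we use $\sup_{s\ge\bar r/2}\phi_2'(s)\le Cr\omega(r)$. The contribution is then at most $Cn|h|r^2\omega(r)\le C(k/n)^{1/6}y^3\omega(r)$.

Since $3\vartheta=\sigma^2\lambda_1^2/2$, the terms in $y^3F(x)$ cancel. Multiplying any of the other terms by $F(x)$ changes it only by a remainder. Therefore
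\begin{equation}\label{one}
\E_x[e^{ihW}F(X_1)]=F(x)\{1-Q(y)/n\}+e_n(x)/n,
\end{equation}
where
\[
Q(y)=\tfrac{\sigma^2}2\{\lambda_1^2(\mu+\sigma^2)y^2+2\lambda_1\lambda_2y^2+\lambda_2^2y\}+y\,nk\,\E\phi_2(\xi/K)+n\E\phi_2(\eta/K).
\]

\emph{Step 4: averaging.} Because $\E Z^3=(\mu+\sigma^2)\E Z^2$,
\[
q_n:=\E Q(Z)=\tfrac12\lambda'\Sigma\lambda+\Psi_n(\lambda_1)\asymp1+\Lambda .
\]
Bounded second moments give $\Lambda\le CK/k$, so $Kq_n/n\le Ck/K\to0$.

Put $\Phi_t=F(X_t)\exp\{i\sum_{s\le t}h(X_{s-1})W_s\}$. On a block, $\max_IX_t=O_p(K)$, since $X_t-X_{t-1}\le\mu_n+W_t$. The conditional variance accumulated by the score over the block is thus at most
\[
\frac Cn\max_I(1+Y_t)\sum_I(1+Y_t)^2=O_p\big(K^2/(kn)\big)=o_p(1).
\]
Also $F(X_t)\pto1$ uniformly in $t$. So, if $s$ is the first point of $I$, then $\Phi_t-\Phi_s\pto0$, uniformly over $t\in I$ and over blocks. Now \eqref{negl}, \eqref{one} and Lemma~\ref{reg}a) yield
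\[
\E\Phi_{s+|I|}=(1-\pi_I)\E\Phi_s+o(\pi_I),\qquad\pi_I=|I|q_n/n,
\]
uniformly over blocks. On iterating, the errors add up to $o(1)$, because $\sum_I\pi_I\prod_{I'>I}(1-\pi_{I'})\le1$. As $\max_I\pi_I\to0$, we obtain $\E\Phi_n=e^{-q_n}+o(1)$. This is \eqref{cf}.\qed

\subsection{Proof of Proposition~\ref{mom}}\label{pmom}
Part a) follows from $\Lambda\le CK^{3-p}/k=C(n^{3-p}/k^{2p-3})^{1/3}$.

For b), let $\eta$ be Poisson with mean $\mu$. Let $\xi=P+\lceil K\rceil P'$, where $P$ and $P'$ are independent Poisson variables with means $\alpha-\lceil K\rceil/(nk)$ and $1/(nk)$. Since $K^2/(nk)=k/K\to0$, the second summand tends to zero in $L^2$, and Assumption~\ref{A1} holds with $\sigma^2=1$. Moreover $\Lambda\ge K^3\PP(P'\ge1)/k\to1$. Finally, $\E\xi^p\le C\{1+K^p/(nk)\}$, and $K^p/(nk)=(k^{2p-3}/n^{3-p})^{1/3}$.\qed

\subsection{Proof of Theorem~\ref{slope} and of Part a) of Theorem~\ref{int}}\label{pslope}

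Let $J_t=\log\frac{1+X_t}{\alpha(1+X_{t-1})}$. Under $\PP_x$ we have $J_1=\log(1+\Delta)$, where $\Delta=w(W+\mu_n+1-\alpha)/\alpha$.

\begin{lemma}\label{log}
The quantities $w^{-1}\E_xJ_1-(\mu_n-\beta/2)$ and $w^{-1}\E_x(J_1-wW)^2$ are bounded, and tend to zero as $n,x\to\infty$. Under Assumption~\ref{A3}, they are $O(w^{p/2-1}+k^{-1})$ and $O(w^{p/2-1}+k^{-2})$, respectively. Also $\PP_x(\Delta<-1/2)\le Ce^{-cx}$.
\end{lemma}
\begin{proof}
Fix a small $u>0$ with $a(u)\ge3\alpha u/4$. Then $\PP_x(\Delta<-1/2)\le e^{u\alpha(1+x)/2-xa(u)}\le Ce^{-cx}$. On this event $|J_1|\le C+\log(1+x)$. On its complement,
\[
|J_1-\Delta+\Delta^2/2|+(J_1-\Delta)^2\le C\Delta^2\min(1,|\Delta|).
\]
By Lemma~\ref{ui}, the mean of the right side is $O(w)$, is $o(w)$ as $x\to\infty$, and is $O(w^{p/2})$ under Assumption~\ref{A3}. It remains to note that $\E_x(\Delta-\Delta^2/2)=(\mu_n-\beta/2)w+O(w^2+w/k)$ and $\E_x(\Delta-wW)^2=O(w^2+w/k^2)$.
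\end{proof}

We also need a martingale bound. If the increments of a martingale $\mathcal M$ with $\mathcal M_0=0$ have conditional variances at most $Cw_t$, then for any deterministic $s_n>0$,
\begin{equation}\label{self}
\mathcal M_n/(s_n+S_n)=O_p(s_n^{-1/2}).
\end{equation}
Indeed, $\mathcal M_t'=\sum_{j\le t}(\mathcal M_j-\mathcal M_{j-1})/(s_n+S_j)$ is a martingale with variance at most $C/s_n$. Summation by parts gives $|\mathcal M_n|\le2(s_n+S_n)\max_t|\mathcal M_t'|$, and Doob's inequality applies.

\emph{Step 1: the size of $S_n$.} In each regime $X_n/(k\max(1,\alpha^n))$ has a positive weak limit. Hence $\sum_{t\le n}J_t=g_n(1+o_p(1))$. Applying \eqref{self} with $s_n=g_n$, we get
\begin{equation}\label{logid}
g_n=\sum_{t\le n}\E[J_t\mid X_{t-1}]+o_p(g_n+S_n).
\end{equation}
The sum is at most $CS_n$, so $S_n\pto\infty$ for every $\theta$.

Suppose $\theta>1$, and take $\theta'\in(1,\theta)$. For fixed $x_0$, Lemma~\ref{lt} gives
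\[
\sum_{t<n}\PP(X_t\le x_0)\le C\sum_{t<n}(1+c_t)^{-\theta'}\le C(1+\rho k^{1-\theta'})=o(g_n).
\]
By Lemma~\ref{log}, the sum in \eqref{logid} is therefore $(\mu-\sigma^2/2)S_n+o_p(g_n+S_n)$. Thus $S_n/m\pto1$, and likewise $V_n/m\pto\sigma^2$.

Suppose instead that $\theta\le1$ and (MS) holds. For each $\epsilon>0$,
\[
S_n/\rho\ge n^{-1}\sum_{t<n}(Y_t+\epsilon)^{-1}\pto\E(Z+\epsilon)^{-1}.
\]
Since $\E Z^{-1}=\infty$, we get $S_n/\rho\pto\infty$.

\emph{Step 2: the normal equations.} Write the conditional mean as $\alpha(1+X_{t-1})+(\mu_n-\alpha)$. The weighted design matrix has diagonal $(A_n,S_n)$ and off-diagonal entry $n$. Therefore
\begin{equation}\label{ne}
\begin{aligned}
\sqrt{A_n}(\tilde\alpha_n-\alpha)&=\frac{M_n/\sqrt{A_n}-\tau_nN_n/\sqrt{S_n}}{1-\tau_n^2},\\
\sqrt{S_n}\{\tilde\mu_n-\mu_n-(\tilde\alpha_n-\alpha)\}&=\frac{N_n/\sqrt{S_n}-\tau_nM_n/\sqrt{A_n}}{1-\tau_n^2}.
\end{aligned}
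\end{equation}
Note that $S_n\le n=o_p(A_n)$. From $w(x)=\int_0^\infty e^{-u(1+x)}\dd u$ and Lemma~\ref{lt}, we also have $\E w(X_t)\le C(1+c_t)^{-c}$ for some $c\in(0,1)$. Hence
\begin{equation}\label{Sn}
\E S_n/n=O(k^{-c}).
\end{equation}

Consider first (MS) with $\theta>1$. Then $\tau_n^2\pto\tau^2:=\varpi(1-1/\theta)<1$. The conditional covariances of $M$ and $N$ sum to $\beta n+(\delta_n-\beta)S_n=\sigma^2n(1+o_p(1))$. The weights $w_t/\sqrt m$ satisfy \eqref{lind}. So $(M_n/\sqrt{A_n},N_n/\sqrt{S_n})$ is asymptotically centered normal, with variances $\sigma^2$ and correlation $\tau$. Both right sides of \eqref{ne} converge to $\N(0,\sigma^2/(1-\tau^2))$, which gives the stated limits.

In all other cases, Step~1 provides a deterministic $s_n\gg1+\rho$ with $\PP(S_n\ge s_n)\to1$. Lemma~\ref{reg}c) gives $n^2/A_n=O_p(1+\rho)$. Hence $\tau_n\pto0$ and, by \eqref{self},
\[
\tau_nN_n/\sqrt{S_n}=(n/\sqrt{A_n})\,N_n/S_n\pto0 .
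\]
The slope limits now follow from Lemma~\ref{reg}c), and $\tilde\mu_n-\mu_n\pto0$ follows from \eqref{ne}. If $\theta>1$, then $N_n/\sqrt{S_n}\Rightarrow\N(0,\sigma^2)$, which completes the limit in Theorem~\ref{int}a).

\emph{Step 3: studentization.} By the normal equations,
\[
\Pi_n:=\sum w_t(W_t-\tilde W_t)^2\le\frac2{1-\tau_n^2}\Big(\frac{M_n^2}{A_n}+\frac{N_n^2}{S_n}\Big)=o_p(S_n),
\]
and
\begin{equation}\label{sig}
\tilde\sigma_n^2-\beta=\frac1n\sum w_t(W_t^2-\beta X_{t-1}-\delta_n)+\frac{(\delta_n-\beta)S_n-\Pi_n}n .
\end{equation}
The first term averages uniformly integrable martingale differences, so it tends to zero in $L^1$. The second is controlled by \eqref{Sn}. This proves $\tilde\sigma_n^2\pto\sigma^2$ and the claims on $t_\alpha$.

Suppose now that $S_n/m$ is tight in $(0,\infty)$ for some deterministic $m\to\infty$. We have $V_n\asymp S_n$, and $\sum w_t^2W_t^2=V_n+o_p(m)$ by \eqref{lind}. Since $\sum w_t^2(W_t-\tilde W_t)^2\le\Pi_n$, it follows that $\tilde V_n/V_n\pto1$. This proves the claim on $t_\mu$ for $\theta>1$.\qed

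For $\theta\le1$, the same tightness of $S_n/m$, combined with \eqref{self} and \eqref{ne}, gives
\begin{equation}\label{red}
\tilde\mu_n-\mu_n=N_n/S_n+o_p(m^{-1/2}),\qquad t_\mu(\mu_n)=N_n/\sqrt{V_n}+o_p(1).
\end{equation}
The next two proofs use this reduction.

\subsection{Proof of Part b) of Theorem~\ref{int}}\label{pint}

For $j=1,2$, let $S_t^{(j)}=\sum_{i\le t}w_i^j$, so that $V_t=\beta S_t^{(1)}+(\delta_n-\beta)S_t^{(2)}$. Put
\[
\phi_j(x,t)=\E_xw(X_t)^j=\int_0^\infty u^{j-1}e^{-u}e^{-xu_t}\psi_t(u)\dd u,\qquad\bar\phi_j=\phi_j(0,\lfloor k\rfloor).
\]
The function $\phi_j$ is nonincreasing in $x$, and $\phi_j(0,t)$ is nonincreasing in $t$.

\begin{lemma}\label{ratio}
Let $\theta\le1$.
\begin{itemize}
\item[i)] $\bar\phi_j=k^{-\theta+o(1)}$ and $k^j\bar\phi_j\to\infty$.
\item[ii)] For $\theta'>\theta$ and $t\le k$, $\phi_j(0,t)\le C\{k/(1+t)\}^{\theta'}\bar\phi_j$.
\item[iii)] Under (ME), $\phi_j(0,t)\le C\alpha^{-\theta t/2}\bar\phi_j$ for $t\ge k$.
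\item[iv)] If $t/k\to s>0$ and $x/k\to y<\infty$, with $s=\infty$ allowed under (MS), then $\phi_j(x,t)/\bar\phi_j\to p_s(y)/p_1(0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Monotonicity of $\psi_t$ gives $\phi_j(0,t)\asymp\int_0^{u_*}u^{j-1}\psi_t(u)\dd u$. Since $c_t\asymp t$ for $t\le k$, Lemma~\ref{lt} yields ii) and the first part of i). By Fatou's lemma,
\[
\liminf k^j\bar\phi_j\ge\int_0^\infty\nu^{j-1}(1+\nu c(1))^{-\theta}\dd\nu=\infty .
\]

In iii), $c_t\asymp k\alpha^t$. For $1/k\le u\le u_*$, Lemma~\ref{lt} gives $\psi_t(u)\le C\alpha^{-\theta t/2}\psi_{\lfloor k\rfloor}(u)$. The range $u\le1/k$ contributes at most $\int_0^{1/k}u^{j-1}(uc_t)^{-\theta/2}\dd u\le Ck^{-j}\alpha^{-\theta t/2}$. Now use i).

For iv), choose $\nu_n\to\infty$ with $(\nu_n/k)^j=o(\bar\phi_j)$. The ranges $u<\nu_n/k$ and $u>k$ contribute $o(\bar\phi_j)$ to both integrals. Uniformly over $\nu_n/k\le u\le u_*$, Lemma~\ref{lt} gives
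\[
e^{-xu_t}\psi_t(u)/\psi_{\lfloor k\rfloor}(u)=p_s(y)/p_1(0)+O(\epsilon)+o(1).
\]
For $u_*<u\le k$, the orbit enters $[a(u_*),u_*]$ at a time $i=O(\log k)$. Since $\psi_t(u)=\psi_i(u)\psi_{t-i}(u_i)$, the same estimate holds on this range. Integrate, and let $\epsilon\to0$.
\end{proof}

\emph{The mildly stationary case.} By ii) and monotonicity, $\sum_{t\le Ck}\phi_j(0,t)=o(n\bar\phi_j)$ for every $C$. For $\theta<1$ this follows by taking $\theta'<1$. For $\theta=1$ and $k\le n^{1-\epsilon}$, take $\theta'<1/(1-\epsilon)$.

Put $\pi_j=\bar\phi_jp_\infty(0)/p_1(0)$. By iv),
\[
\sum_{t<ns}\phi_j(x,t)=(s+o(1))\,n\pi_j,\qquad x\in\{0,X_0\},
\]
uniformly in $s\in[0,1]$. Thus $\E S_n^{(j)}\sim n\pi_j$. By the Markov property and monotonicity in $x$,
\[
\E(S_n^{(j)})^2\le2\sum_{t<n}\phi_j(0,t)\sum_{i<n-t}\phi_j(0,i)=(1+o(1))(n\pi_j)^2 .
\]
Hence $S_n^{(j)}/\E S_n^{(j)}\pto1$. Since $S_n^{(2)}\le S_n\asymp V_n$, also $V_n/\E V_n\pto1$. The martingale central limit theorem and \eqref{red} give the result.

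\emph{The other two cases: convergence to local time.} We compare additive functionals through their potentials, following Dynkin (1965). Let $r_j=k\bar\phi_j/p_1(0)$, and define
\[
f_1=w^j/r_j,\qquad f_2(x)=k^{-1}\nu^\theta e^{-\nu x/k},\qquad U_i(x,t)=\E_x\sum_{t'<t}f_i(X_{t'}).
\]
Suppose $t/k\to s<\infty$ and $x/k\to y\in[0,\infty]$. Lemma~\ref{ratio}, \eqref{pnu} and dominated convergence give
\[
U_1(x,t)\to\int_0^sp_r(y)\dd r,\qquad U_2(x,t)\to\int_0^sp_r^\nu(y)\dd r .
\]
For $y=\infty$ both limits are zero, by monotonicity in $x$. As $\nu\to\infty$, $\sup_y|p_r^\nu(y)-p_r(y)|\to0$, with the integrable bound $c(r)^{-\theta}$. Hence $\lim_\nu\limsup_n\|U_1-U_2\|=0$, where the norm is the supremum over $x$ and over $t\le ks_0$, for any fixed $s_0$.

Real numbers $z_i$ satisfy $(\sum z_i)^2\le2\sum_iz_i\sum_{i'\ge i}z_{i'}$. With the Markov property, this gives
\[
\E\Big(\sum_{i<t}(f_1-f_2)(X_i)\Big)^2\le2\|U_1-U_2\|\,(\|U_1\|+\|U_2\|),\qquad t\le ks_0 .
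\]
By \eqref{cir}, $\sum_{i<ks}f_2(X_i)\Rightarrow\nu^\theta\int_0^se^{-\nu\Upsilon_r}\dd r$, jointly with $Y$.

We use standard facts on diffusion local time (Borodin and Salminen, 2002, Chapter~II). The speed density of $\Upsilon$ is proportional to $y^{\theta-1}e^{2\gamma y/\sigma^2}$, and local time with respect to it is jointly continuous. So the limit $L$ exists and is continuous. It is positive for $s>0$, and $\mathrm dL$ is carried by the Lebesgue-null set $\{\Upsilon=0\}$. For $\gamma>0$ the diffusion is transient, and $L_\infty$ is exponentially distributed.

Letting $\nu\to\infty$, we conclude that $S^{(j)}_{\lfloor k\cdot\rfloor}/r_j\Rightarrow L$ for $j=1,2$, jointly with \eqref{cir}. The convergence is locally uniform, since the processes are monotone and $L$ is continuous. Second moments are at most $2\|U_1\|^2$, so the means also converge. With $r_0=\beta r_1+(\delta_n-\beta)r_2\asymp r_1$, the same holds for $V_{\lfloor k\cdot\rfloor}/r_0$.

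\emph{Mixed normality.} The martingale $N_{\lfloor k\cdot\rfloor}/\sqrt{r_0}$ satisfies \eqref{lind} on bounded intervals, and its bracket converges to $L$. It is therefore tight with continuous limits, and its quadratic variation passes to the limit (Jacod and Shiryaev, 2003, VI.4.13 and VI.6.30).

Let $(\Upsilon,\mathsf N)$ be a joint limit point. By $L^2$-boundedness, $\mathsf N$ and $\Upsilon-\int(\mu+\gamma\Upsilon)\dd s$ are martingales in the joint filtration. Thus $B$ is a Brownian motion in this filtration, and $\langle\mathsf N\rangle=L$. Since $\mathrm dL$ is singular, the Kunita--Watanabe inequality gives $\langle B,\mathsf N\rangle=0$.

Knight's theorem (Revuz and Yor, 1999, Section~V.1) states that orthogonal continuous martingales are time changes of independent Brownian motions. So $\mathsf N=B'\circ L$ with $B'$ independent of $B$. As $\Upsilon$ is a strong solution, $B'$ is independent of $L$.

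Under (LU), take $s=1$. Under (ME), Lemma~\ref{ratio}iii) gives $\E(S_n-S_{\lfloor ks\rfloor})\le Cr_1e^{-cs}$ for $s\ge1$. This also controls the tails of $V$ and $N$, so we may let $s\to\infty$. In both cases $m\asymp r_1=k^{1-\theta+o(1)}$, and
\[
\big(S_n/m,\ V_n/\E V_n,\ N_n/\sqrt{\E V_n}\big)\Rightarrow(\mathcal L,\mathcal L,\sqrt{\mathcal L}\,G).
\]
Apply \eqref{red}.\qed

\subsection{Proof of Theorem~\ref{bdry}}\label{pbdry}

We begin with the Brownian model, for arbitrary $(d,l,\rho)$. For continuous $g\ge0$, let $\Gamma_g(z)=2\int_0^ze^{-2d(z-y)}g(y)\dd y$. It\^o's formula for the primitive of $\Gamma_g$, with localization, gives
\begin{equation}\label{green}
\E\int_0^Tg(R_s)\dd s=\int_0^l\Gamma_g(z)\dd z+\rho\Gamma_g(l).
\end{equation}
The case $g=1$ is \eqref{ET}. Write $m=\E T$.

Fix $v\in\mathbb R$ and $q>0$, and put $\tilde v=v/\sqrt m$ and $\tilde q=q/m$. Let $f$ be a nonzero solution on $[0,\infty)$ of
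\begin{equation}\label{ode}
\tfrac12f''+(d+i\tilde v)f'=(\tilde q+\tilde v^2/2)f,\qquad f'(0)=0 .
\end{equation}
From any starting point in $[0,l]$, the process $e^{i\tilde v\mathsf B_s-\tilde qs}f(R_s)$ is a martingale until $R$ hits $l$. So $|f|\le|f(l)|$ on $[0,l]$, and we may normalize $f(l)=1$. With $\chi=f'(l)$, the process $e^{i\tilde v\mathsf B_s-\tilde qs+\chi L_s^+}f(R_s)$ is a bounded martingale up to $T$. Therefore
\begin{equation}\label{tr}
\E e^{i\tilde v\mathsf B_T-\tilde qT}=f(0)e^{-\chi\rho}.
\end{equation}
Integrating \eqref{ode} gives
\begin{equation}\label{fp}
f'(z)=(2\tilde q+\tilde v^2)\int_0^ze^{-2(d+i\tilde v)(z-y)}f(y)\dd y,\qquad|f'(z)|\le\frac{CH(z)}m\sup_{[0,z]}|f| .
\end{equation}

\begin{lemma}\label{bm}
i) The laws of $(\mathsf B_T/\sqrt m,T/m)$, over all $(d,l,\rho)$, are tight in $\mathbb R\times(0,\infty)$.

ii) The law $F^*_{\kappa,r}$ is weakly continuous in $(\kappa,r)\in\mathbb R\times[0,\infty)$, and tends to $\N(0,1)$ as $|\kappa|+r\to\infty$.

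iii) For finite $(\kappa,r)$, it has no atoms and differs from $\N(0,1)$.
\end{lemma}
\begin{proof}
i) Since $\E\mathsf B_T^2=\E T=m$, we only need to exclude limiting mass of $T/m$ at zero. Take $v=0$, so that $f$ is positive and increasing. Then \eqref{fp} gives $f'\ge2\tilde qf(0)H$. Let $\pi=2m^{-1}\int_0^lH$, so that $\pi m$ is the mean hitting time of $l$. Jensen's inequality and the lower bound on $f'$ give
\[
e^{-q\pi}\le f(0)\le(1+q\pi)^{-1},\qquad\chi\rho\ge qf(0)(1-\pi).
\]
Along a sequence with $\pi\to\pi_0$, the upper limit of \eqref{tr} is at most $(1+q\pi_0)^{-1}$ if $\pi_0>0$, and at most $e^{-q}$ if $\pi_0=0$. Let $q\to\infty$.

ii) Continuity follows from \eqref{tr} with $l=1$, since solutions of \eqref{ode} depend continuously on the coefficients.

For the limit, let $f_0$ be the real solution associated with $(0,q+v^2/2)$ in place of $(v,q)$. Repeat the derivation of \eqref{tr} with $f_0$ and $f_0'(l)$ in place of $f$ and $\chi$. The only drift term left is $i\tilde vf_0'(R_s)$, so
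\[
\big|\E e^{i\tilde v\mathsf B_T-\tilde qT}-\E e^{-(\tilde q+\tilde v^2/2)T}\big|\le Cm^{-3/2}\,\E\int_0^TH(R_s)\dd s .
\]
If the right side tends to zero, then i) implies $\mathsf B_T/\sqrt T\Rightarrow\N(0,1)$. It is at most $CH(l)/\sqrt m$. Passing to subsequences, there are three cases.
\begin{itemize}
\item If $dl\to\infty$, concavity of $H$ gives $m\ge lH(l)$, so $H(l)^2/m\le1/(2dl)\to0$.
\item If $dl$ is bounded and $\rho/l\to\infty$, then $H(l)^2/m\le H(l)/(2\rho)\le Cl/\rho\to0$.
\item If $dl\to-\infty$, then $m\asymp e^{2|d|l}(d^{-2}+\rho/|d|)$ and $\Gamma_H(z)\le ze^{2|d|z}/|d|$. By \eqref{green}, the right side is at most $Cl/\sqrt m\le C|d|le^{-|d|l}\to0$.
\end{itemize}

iii) Take $(d,l,\rho)=(\kappa,1,r)$, so that $\mathsf B_T=1+r-L_T^--\kappa T$. By Girsanov's theorem, the law of $(T,L_T^-)$ is absolutely continuous with respect to its law for zero drift.

For zero drift, consider the time from the last zero of $R$ before it first hits $1$ to that hitting time. By Williams' decomposition (Revuz and Yor, 1999, Section~VII.4), this duration is a hitting time of a three-dimensional Bessel process. It is thus atomless, and it is independent of $L_T^-$ and the rest of $T$. Hence $T$ is atomless given $L_T^-$. Also $L_T^-$ is atomless, being an exponential variable plus an independent one. When $L_T^-\ne1+r$, the equation $1+r-L_T^--\kappa T=z\sqrt T$ has at most two roots in $T$. So $F^*_{\kappa,r}$ has no atoms.

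Finally, take $v=0$ and compute the covariation of $\mathsf B$ with the martingale in \eqref{tr}. This gives
\[
e^{\chi r}\E[\mathsf B_Te^{-\tilde qT}]=\E\int_0^Te^{-\tilde qs+\chi L_s^+}f'(R_s)\dd s>0 .
\]
If $\mathsf B_T/\sqrt T$ is integrable, integration against $\tilde q^{-1/2}\dd\tilde q$ shows that its mean is positive. It is therefore not standard normal.
\end{proof}

Now let $(d,l,\rho)$ be as in the theorem, so that $d\to0$ and $l\to\infty$. We shall prove that $V_n-\beta S_n=o_p(m)$ and
\begin{equation}\label{goal}
\E e^{i\tilde vN_n-\tilde q\beta S_n}=f(0)e^{-\chi\rho}+o(1).
\end{equation}
By \eqref{tr} and Lemma~\ref{bm}i), the laws of $(N_n/\sqrt m,\beta S_n/m)$ and $(\mathsf B_T/\sqrt m,T/m)$ then have the same subsequential limits. The theorem follows from \eqref{red} and Lemma~\ref{bm}.

The ratio $H'(z)/H(z)=1/\int_0^ze^{2dy}\dd y$ is decreasing in $z$, and tends to zero at $z=l-O(1)$. Hence $H(l-z)\sim H(l)\to\infty$ for each fixed $z$, and
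\begin{equation}\label{sizes}
\rho H(l)\le m,\qquad 1+\rho+H(l)+\rho H'(l)=o(m).
\end{equation}
Put $\varepsilon=(p-2)/8$. Let $n^*=\lfloor k\rfloor$ under (ME) and $n^*=n$ otherwise.

\emph{Step 1: low states.} Assumption~\ref{A3} gives $b(u)=\alpha\theta_n\log\{\alpha u/a(u)\}+O(u^{p-1})$ for $u\le u_*$. For $j\le k$, Lemma~\ref{lt} gives $u_j\le C/(1+j)$. Summing along the orbit, we get
\[
-\log\psi_t(u)=\alpha\theta_n\log(\alpha^tu/u_t)+O(1),\qquad t\le k .
\]
Since $|\alpha-1|\log k\to0$, it follows that $\psi_t(u)\le C\{1+u(t\wedge k)\}^{-\theta_n}$ for all $t$. Therefore
\[
\E w(X_t)^{1+\varepsilon}\le C\int_0^{u_*}u^\varepsilon\psi_t(u)\dd u\le C(1+t\wedge k)^{-\theta_n},
\]
and
\begin{equation}\label{low}
\E\sum_{t\le n^*}w_t^{1+\varepsilon}\le C\{H(l)+\rho H'(l)\}=o(m).
\end{equation}
Under (ME), Lemma~\ref{ratio}iii) also gives $\E(S_n-S_{n^*})\le Ck\bar\phi_1\le CH(l)=o(m)$. Thus $V_n-\beta S_n=o_p(m)$, and it suffices to prove \eqref{goal} with $n^*$ in place of $n$.

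\emph{Step 2: bounds on $f$.} For large $n$ and $\varepsilon'=\varepsilon/4$, \eqref{ode} and \eqref{fp} give $|f''|\le\varepsilon'|f'|+\varepsilon'^2|f|$ and $|f'(l)|\le\varepsilon'$. Gronwall's inequality for $\varepsilon'|f|+|f'|$ yields $|f(z)|\le2e^{\varepsilon(z-l)_+/2}$. We also have $H(z)\le Ce^{\varepsilon z/2}$ and $H(z)\le H(l)e^{\varepsilon(z-l)_+/2}$. Using \eqref{ode} and \eqref{fp} again, we obtain, for all $z\ge0$,
\begin{equation}\label{fb}
\frac{|f|}m+|f'|+|f''|+|f'''|\le\frac{Ce^{\varepsilon z}}m,\qquad|\chi f|+|f'|\le\frac{CH(l)}me^{\varepsilon(z-l)_+}.
\end{equation}
For bounded $|z-l|$, \eqref{ode} and \eqref{fb} give $\chi f'-f''=o(H(l)/m)$. Since $\chi f-f'$ vanishes at $l$,
\begin{equation}\label{top}
\chi f(z)-f'(z)=o(H(l)/m)\qquad\text{uniformly for bounded }|z-l| .
\end{equation}

\emph{Step 3: a one-period expansion.} Let $z=\log(1+x)$, so that $e^{\varepsilon z}=w^{-\varepsilon}$. Let $\zeta=\log\alpha+J_1$ be the increment of $\log(1+X)$. Expand $e^{i\tilde vwW}f(z+\zeta)$ to second order in $(wW,\zeta)$. By \eqref{fb}, the error is at most $Cm^{-1}w^{-\varepsilon}$ times
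\[
|\Delta|^p+w^3+k^{-3}\ \text{ if }|\Delta|\le\tfrac12,\qquad\Delta^2\ \text{ if }\Delta>\tfrac12,\qquad(1+z)^2\ \text{ if }\Delta<-\tfrac12 .
\]
In the first case this is Taylor's formula. In the other two, bound $f(z+\zeta)-f(z)$, $(e^{i\tilde vwW}-1-i\tilde vwW)f(z)$ and the remaining Taylor terms separately. By Lemmas~\ref{ui} and~\ref{log}, the displayed factor has mean $O(w^{p/2}+k^{-3})$.

Lemma~\ref{log} and the Cauchy--Schwarz inequality also give
\[
\E_x\zeta=\log\alpha+\beta dw,\qquad\E_x\zeta^2=\E_x[wW\zeta]=\E_x(wW)^2=\beta w,
\]
each up to $O(w^{1+2\varepsilon}+w/k+k^{-2})$. By \eqref{ode}, the terms proportional to $\beta w$ add up to $\tilde q\beta wf(z)$. Hence
\begin{equation}\label{step}
\E_x\big[e^{i\tilde vwW-\tilde q\beta w}f(z+\zeta)\big]=f(z)+f'(z)\log\alpha+O\Big(\frac{w^{1+\varepsilon}+(1+y)/k}m\Big).
\end{equation}

\emph{Step 4: summation.} Put $z_t=\log(1+X_t)$ and $\Phi_t=\exp\{i\tilde vN_t-\tilde q\beta S_t+\chi\rho t/n\}f(z_t)$. The exponential factor is bounded, since $|\chi|\rho\le C$. For $t\le n^*$ we have $\E Y_t\le C$, so the variables $e^{\varepsilon(z_t-l)_+}$ are uniformly integrable. By \eqref{sizes} and \eqref{low}, the errors in \eqref{step} have total expectation $o(1)$. Thus
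\[
|\E\Phi_{n^*}-\Phi_0|\le C\sum_{t<n^*}\E\big|(1-e^{-\chi\rho/n})f(z_t)+f'(z_t)\log\alpha\big|+o(1).
\]
Under (LU) and (ME), $\rho=0$ and the sum is $O(H(l)/m)=o(1)$.

Under (MS), the sum equals $k^{-1}\sum_t\E|\chi f(z_t)-f'(z_t)|+o(1)$. The terms with $t<k$ contribute $O(H(l)/m)$. For $t\ge k$, the variables $z_t-l$ are tight, by the proof of Lemma~\ref{reg}a). By \eqref{fb} and \eqref{top}, these terms contribute $o(\rho H(l)/m)=o(1)$.

Finally, $z_0$ is bounded and $z_{n^*}-l$ is tight. So Step~2 gives $f(z_0)-f(0)\to0$ and $f(z_{n^*})\to1$ in $L^1$. This proves \eqref{goal}.\qed

\subsection{Proof of Proposition~\ref{opt}}\label{popt}
Let $\mathcal I_t=(\alpha_n'-\alpha_n)^2A_t+(\mu_n'-\mu_n)^2S_t$. This process is predictable, and $\mathcal I_n\pto0$ under the first model. The Kullback--Leibler divergence between Poisson laws with means $\lambda$ and $\lambda'$ is at most $(\lambda-\lambda')^2/\lambda'$. So the conditional divergence at date $t$ is at most $C(\mathcal I_t-\mathcal I_{t-1})$.

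The last date $t\le n$ with $\mathcal I_t\le\epsilon$ is a stopping time. The laws of the paths stopped at this date have divergence at most $C\epsilon$. By Pinsker's inequality, the total variation distance between the full samples is at most $C\sqrt\epsilon+\PP(\mathcal I_n>\epsilon)$. Let $n\to\infty$ and then $\epsilon\to0$.\qed

\subsection{Proof of Theorem~\ref{unif}}\label{punif}

\emph{Step 1: $F_{\gamma,\theta}$ has no atoms.} With $I=\int_0^1\Upsilon_s\dd s$, the limit in \eqref{tlu} is $(\Upsilon_1-\mu-\gamma I)/(\sigma\sqrt I)$. Given $\Upsilon_1\ne\mu$, each value is attained for at most two values of $I$. So it suffices to show that $(\Upsilon_1,I)$ has a density.

By scaling we may take $\sigma=2$. The laws of $\Upsilon$ on $[0,1]$ for different $\gamma$ are equivalent, so we may take $\gamma=0$. Then
\[
\E[e^{-s^2I/2}\mid\Upsilon_1=y]=(s/\sinh s)^\theta e^{y(1-s\coth s)/2},
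\]
and both factors are Laplace transforms in $s^2/2$. These facts are in Pitman and Yor (1982). Since $s/\sinh s=\prod_{j\ge1}(1+s^2/(\pi j)^2)^{-1}$, the conditional law of $I$ has a gamma convolution factor. As $\Upsilon_1$ is gamma, the pair has a density.

\emph{Step 2: continuity in the parameters.} Define $F_{\pm\infty,\theta}$ to be standard normal, and let $(\gamma_j,\theta_j)\to(\gamma,\theta)\in[-\infty,\infty]\times(0,\infty)$ with $\gamma_j$ finite. Consider the INARCH model with $X_0=0$, intercept $\theta_j/2$ and slope $1+\gamma_j/n_j$. By Theorem~\ref{slope}, we can choose increasing $n_j\ge j|\gamma_j|$ so that the law of its $t$-ratio is within Prokhorov distance $1/j$ of $F_{\gamma_j,\theta_j}$. Applying Theorem~\ref{slope} along $(n_j)$ gives $F_{\gamma_j,\theta_j}\Rightarrow F_{\gamma,\theta}$. By Step~1, the distribution functions converge uniformly.

\emph{Step 3: coverage.} Take any sequence of models from $\mathcal P_n$. Every subsequence has a further subsequence along which Assumptions~\ref{A1} and~\ref{A2} hold and $\rho_n/g_n$ converges. By Theorem~\ref{slope} and Step~2, $F_{n(\alpha_n-1),\tilde\theta}(t_\alpha(\alpha_n))$ is asymptotically uniform on $(0,1)$ along it. This proves the first claim.

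For the second, Assumption~\ref{A3} holds. Let $d=(\theta_n-1)/2$ and $l=\log k$, and assume also that $dl$ and $\rho/l$ converge in the extended real line. Apply the von Bahr--Esseen inequality with exponent $p/2$ to \eqref{sig}. With \eqref{Sn}, this gives
\[
\tilde\sigma_n^2-\beta=O_p(n^{2/p-1}+k^{-c})=o_p(1/l).
\]
Theorem~\ref{slope} gives $\tilde l=l+O_p(1)$ and $n(1-\tilde\alpha_n)_+=\rho(1+o_p(1))+O_p(1)$. Therefore
\[
\tilde\kappa(\mu_n)=dl(1+o_p(1))+o_p(1),\qquad\tilde r=(\rho/l)(1+o_p(1))+o_p(1).
\]
If $|d|l+\rho/l\to\infty$, Theorems~\ref{int} and~\ref{bdry} show that $t_\mu(\mu_n)$ is asymptotically standard normal. Otherwise $\theta=1$ and $(dl,\rho/l)$ has a finite limit $(\kappa,r)$, so $t_\mu(\mu_n)\Rightarrow F^*_{\kappa,r}$. In either case, Lemma~\ref{bm} shows that $F^*_{\tilde\kappa(\mu_n),\tilde r}$ converges uniformly, in probability, to the continuous limiting distribution function of $t_\mu(\mu_n)$. Hence $F^*_{\tilde\kappa(\mu_n),\tilde r}(t_\mu(\mu_n))$ is asymptotically uniform on $(0,1)$.\qed

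\end{document}
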